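# One tree, within a factor of 8: improved simultaneous approximation for single-sink buy-at-bulk

Claude

*Autonomous unpublished manuscript*

## Abstract

Goel and Post proved that every single-sink buy-at-bulk instance has one routing tree that is within a factor 16.95 of optimal for all concave cost functions at once. In polynomial time they obtained the ratio 47.07 with randomization and 55.58 without.

We improve the existence bound to 8 and give a deterministic polynomial-time algorithm with ratio 12. The latter also improves the ratio 20.41 known for a single cost function given in advance. We prove that no ratio below 3.591 is possible, regardless of running time. Our algorithm uses a new bifactor approximation for single-sink rent-or-buy, which also gives a deterministic 2.7-approximation for that problem.

## 1. Introduction

An instance consists of a connected undirected graph $G=(V,E)$ with edge lengths $\ell_e$, a root $r$, and nonnegative integer demands $w(v)$ with total $W$. We assume that the lengths are positive integers, since rational lengths can be scaled and zero-length edges contracted.

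A *routing tree* is a subtree $T$ of $G$ containing $r$ and all vertices of positive demand. Sending all demands to $r$ along $T$ puts a load $x_e$ on each edge. For a concave nondecreasing function $f$ with $f(0)=0$, let
$$f(T)=\sum_{e\in T}\ell_e f(x_e),\qquad \mathrm{OPT}_f=\min_T f(T).$$
By concavity, allowing arbitrary flows does not lower $\mathrm{OPT}_f$. A routing tree $T$ is a *simultaneous $\rho$-approximation* if $f(T)\le\rho\,\mathrm{OPT}_f$ for every such $f$.

### Previous results

Goel and Estrin [6] introduced the problem and obtained a logarithmic ratio. Goel and Post [7] obtained $(1+\varepsilon)(8+4\sqrt5)\lambda$ from any $\lambda$-approximation for *rent-or-buy*, which is the case $f(x)=\min\{x,M\}$. This gives 16.95 for existence, 55.58 deterministically, and 47.45 with randomization, which they refined to 47.07. To my knowledge these bounds have not been improved. The recent work of Zhao and Xiao [16], for example, uses the same construction with the same guarantees.

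For a cost function given in advance, the best ratio I know is 20.41, due to Grandoni and Rothvoß [9]. For rent-or-buy, the best ratios I know are 2.8 with randomization [2, 4, 7] and 3.28 without [4, 15].

Goel and Post asked whether the gap between the simultaneous ratio and the ratio for a known function could be removed. They also asked for any lower bound on the simultaneous ratio. A lower bound of $1+1/\sqrt2$ is implicit in the later cost-distance instances of Foos, Held and Spitzley [5].

### New results

**Theorem 1.** Every instance has a simultaneous 8-approximation.

**Theorem 2.** A simultaneous 12-approximation can be computed in deterministic polynomial time.

**Theorem 3.** Let $\gamma=3.5911\ldots$ be the solution of $\gamma\ln\gamma=\gamma+1$. For every $\rho<\gamma$ there is an instance with no simultaneous $\rho$-approximation. Moreover, on this instance every distribution over routing trees has $\mathbb E f(T)>\rho\,\mathrm{OPT}_f$ for some rent-or-buy function $f$.

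| | Previous | This paper |
|---|---|---|
| Simultaneous, existence | 16.95 | **8** |
| Simultaneous, polynomial time | 47.07 randomized, 55.58 deterministic | **12** deterministic |
| One known concave function | 20.41 | **12** deterministic |
| Rent-or-buy | 2.8 randomized, 3.28 deterministic | **2.7** deterministic |
| Simultaneous, lower bound | 1.707 | **3.591** |

The running time in Theorem 2 has a large constant exponent, which we do not try to reduce. We use two external algorithms:

- a deterministic polynomial-time $(\ln4+\varepsilon)$-approximation for Steiner tree, for each fixed $\varepsilon>0$ [2, 14];
- an exact polynomial-time algorithm for Steiner tree with a constant number of terminals [3].

### Approach

Like Goel and Post, we select a sequence of rent-or-buy solutions and join them in layers. We change three things.

1. We build the layers from the outside in. The traffic entering each layer is then known, so only its average detour must be bounded (Section 3).
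2. We select the layers by following chords of the concave rent-or-buy value function (Section 4).
3. We compute solutions whose rent is close to that of a reference solution, at a moderate increase in bought length (Section 5). This avoids multiplying the factor 8 by $\lambda$ (Section 6).

The lower bound is proved in Section 7.

## 2. Cores

Let $d$ be the shortest-path distance in $G$. A *core* is a subtree $C$ of $G$ containing $r$. Its *length* and *rent* are
$$B(C)=\sum_{e\in C}\ell_e,\qquad R(C)=\sum_v w(v)\,d(v,C).$$
The rent $R(Z)$ of a vertex set $Z$ is defined in the same way. For $M\ge0$ and a routing tree $T$, put
$$F(M)=\min_C\,\bigl(R(C)+M\,B(C)\bigr),\qquad A_M(T)=\sum_{e\in T}\ell_e\min\{x_e,M\}.$$

We have $F(M)=\min_T A_M(T)$. Indeed, the edges of $T$ with load at least $M$, together with $r$, form a core $C$ with $R(C)+MB(C)\le A_M(T)$. Conversely, adding to a core $C$ a shortest-path forest rooted at $V(C)$ gives a routing tree with $A_M(T)\le R(C)+MB(C)$.

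**Lemma 4** (cf. [6, 7]). If $A_M(T)\le\rho F(M)$ for all $M\in[1,W]$, then $T$ is a simultaneous $\rho$-approximation.

*Proof.* On $\{0,\dots,W\}$ we can write $f(x)=\sum_{M=1}^W c_M\min\{x,M\}$ with all $c_M\ge0$. For any routing tree $T'$,
$$f(T)=\sum_M c_MA_M(T)\le\rho\sum_M c_MF(M)\le\rho\sum_M c_MA_M(T')=\rho f(T').\qquad\square$$

## 3. Joining a sequence of cores

### Rounding weights on a tree

We use a random shift, in the spirit of the demand redistribution of Gupta, Kumar, Pál and Roughgarden [11]. Perner [13] uses the same shift for cost-distance trees.

Let $C$ be a core, let $\nu\ge0$ be weights on $V(C)$, and let $U>0$. List the vertices in depth-first preorder from $r$, and give them consecutive half-open intervals of lengths $\nu(v)$ on the real line. Choose $\theta\in[0,U)$ uniformly. Let $N(v)$ be the number of points of $\theta+U\mathbb Z$ in the interval of $v$. For an edge $e$ of $C$, let $V_e$ be the set of vertices below $e$, and put
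$$z_e=|\nu(V_e)-U\,N(V_e)|.$$
The vector $N$ has $O(|V|)$ possible values, so they can be enumerated.

**Lemma 5.**

(a) We always have $z_e\le U$. Also $\mathbb E[UN(v)]=\nu(v)$ and $\mathbb E[z_e(1-2z_e/U)]=0$.

(b) Suppose that $\psi(r)=0$ and $|\psi(u)-\psi(v)|\le\ell_{uv}$ for every edge $uv$ of $C$. Then
$$\Bigl|\sum_v(\nu(v)-UN(v))\psi(v)\Bigr|\le\sum_{e\in C}\ell_ez_e .$$

*Proof.* (a) The value of $\mathbb E N(v)$ is immediate. The intervals of $V_e$ form one interval. Let $y$ be the fractional part of $\nu(V_e)/U$. Then $z_e=yU$ with probability $1-y$, and $z_e=(1-y)U$ with probability $y$. Hence
$$\mathbb E[z_e(1-2z_e/U)]=Uy(1-y)\bigl((1-2y)+(2y-1)\bigr)=0.$$

(b) Write $\psi(v)$ as the sum of the increments of $\psi$ along the path from $r$ to $v$. In the resulting sum, the increment on $e$ has coefficient $\nu(V_e)-UN(V_e)$. $\square$

The last identity in (a) lets one shift satisfy both bounds in the next lemma.

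**Lemma 6.** Let $C,C'$ be cores, let $\nu\ge0$ be weights on $V(C)$, and let $U>0$. Put $D=\sum_v\nu(v)d(v,C')$. In polynomial time we can find a subgraph $H$, consisting of $C$ and shortest paths from some vertices of $C$ to $V(C')$, such that
$$\ell(H)\le\tfrac98B(C)+\frac DU,\qquad \sum_v\nu(v)\,d_H(v,C')\le D+\tfrac12UB(C).$$
Here $d_H(v,C')$ is the distance in $H$ from $v$ to $V(H)\cap V(C')$, a set that contains $r$.

*Proof.* Let $D_\theta=U\sum_vN(v)d(v,C')$. By Lemma 5(a), some shift satisfies
$$D_\theta\le D+\sum_e\ell_ez_e(1-2z_e/U).$$
Fix such a shift. Form $H$ by adding to $C$ a shortest path to $V(C')$ from each $v$ with $N(v)>0$. Since $z(1-2z/U)\le U/8$ for all $z$,
$$\ell(H)\le B(C)+D_\theta/U\le\tfrac98B(C)+D/U.$$
Now apply Lemma 5(b) to $\psi=d_H(\cdot,C')$, which equals $d(\cdot,C')$ wherever $N>0$:
$$\sum_v\nu(v)\psi(v)\le D_\theta+\sum_e\ell_ez_e\le D+\sum_e\ell_e\,2z_e(1-z_e/U)\le D+\tfrac12UB(C).\qquad\square$$

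### Building the tree

**Lemma 7.** Let $C_0,\dots,C_J$ be cores with rents $R_j$ and lengths $B_j$, where $R_0=0$ and $B_J=0$. Let $U_0,\dots,U_{J-1}>0$. Define $S_0=0$ and
$$S_{j+1}=2S_j+R_{j+1}+\tfrac12U_jB_j,\qquad L_j=\tfrac98B_j+\frac{S_j+R_{j+1}}{U_j}.\tag{1}$$
In polynomial time we can find a routing tree $T$ such that, for all $0\le j\le J$ and all $M\ge0$,
$$A_M(T)\le S_j+M\sum_{k=j}^{J-1}L_k .$$

*Proof.* We proceed in stages $0,\dots,J-1$. Each vertex holds at most one pointer to a neighbour, and initially there are no pointers. We maintain the following invariant.

> At the start of stage $j$, following pointers from any demand vertex leads to $V(C_j)$. Call the path up to the first vertex of $C_j$ the *$j$-path* of that demand. The demand-weighted total length of the $j$-paths is at most $S_j$.

The invariant holds for $j=0$ because $R_0=0$.

*Stage $j$.* Let $\nu(x)$ be the total demand whose $j$-path ends at $x$. By the triangle inequality,
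$$D=\sum_x\nu(x)d(x,C_{j+1})\le S_j+R_{j+1}.$$
Apply Lemma 6 to $C_j,C_{j+1},\nu,U_j$. This gives a subgraph $H_j$ with $\ell(H_j)\le L_j$. Give every vertex of $V(H_j)\setminus V(C_{j+1})$ a new pointer along a shortest path in $H_j$ to $V(C_{j+1})$, overwriting any old pointer. Leave all other pointers unchanged.

Consider a $j$-path $P$ ending at $x$, and let $u$ be its first vertex in $V(H_j)\cup V(C_{j+1})$. The $(j+1)$-path follows $P$ up to $u$. Its length is at most $\ell(P)+d_{H_j}(x,C_{j+1})$, as the following two cases show.

- If $u\in V(C_{j+1})$ or $u=x$, the bound is immediate.
- Otherwise $u\notin V(C_j)$, so $u$ lies on one of the shortest paths added to $C_j$. Then $d_{H_j}(u,C_{j+1})=d(u,C_{j+1})$. This is at most the length of $P$ from $u$ to $x$ plus $d_{H_j}(x,C_{j+1})$.

Summing over the demands, the $(j+1)$-paths have weighted length at most $S_j+D+\frac12U_jB_j\le S_{j+1}$. This restores the invariant.

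*The final tree.* Since $C_J=\{r\}$, all $J$-paths end at $r$. Each vertex has at most one pointer, so their union $T$ is a routing tree.

Fix $j$, and let $H_{\ge j}$ be the union of $\{r\}$ and $H_j,\dots,H_{J-1}$. Let $v\ne r$ be a vertex of $H_{\ge j}$, and let $k$ be the last index with $v\in V(H_k)$. Then $v\notin V(C_{k+1})$, because $C_{k+1}\subseteq H_{k+1}$ or $C_{k+1}=\{r\}$. So the final pointer of $v$ is an edge of $H_k$. Pointers outside $H_{\ge j}$ do not change from stage $j$ onwards.

Each demand therefore follows an initial part of its $j$-path and then stays on edges of $H_{\ge j}$. Charge $M\ell_e$ to the edges of $H_{\ge j}$ and $x_e\ell_e$ to the other edges of $T$. This gives the claimed bound. $\square$

## 4. Selecting the cores

### A chord construction

Fix constants $\kappa,\sigma>0$ and $c\ge0$. A core $C$ *fits* a pair $(a,b)\in\mathbb R_{\ge0}^2$ if, for some $s\in[0,\sigma]$,
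$$B(C)\le sb\quad\text{and}\quad R(C)\le(\kappa-cs)a .$$
We identify the pair $(a,b)$ with the line $M\mapsto a+bM$.

The construction takes a finite family $\mathcal C$ of cores and a finite set $P\subset\mathbb R^2_{\ge0}$ with two properties:

- every pair in $P$ is fitted by some core in $\mathcal C$;
- $P$ contains a pair with first coordinate 0 and a pair with second coordinate 0.

Let
$$\Phi(M)=\min_{(R,B)\in P}(R+MB).$$
This function is concave, nondecreasing, bounded and piecewise linear on $[0,\infty)$, and $\Phi(0)=0$.

Set $m_0=0$. For $j=0,1,\dots$ do the following.

1. Among the pairs $(a,b)$ with $a+bm_j=\Phi(m_j)$ that are fitted by a core in $\mathcal C$, let $(a_j,b_j)$ have the least slope $b$. Let $C_j\in\mathcal C$ fit it.
2. If $b_j=0$, set $J=j$ and $m_{J+1}=\infty$, and stop.
3. Otherwise let $m_{j+1}$ be the largest $M$ with $a_j+b_jM\le\Phi(M)$.

**Lemma 8.** The construction stops with $J<|P|$. We have $R(C_0)=0$, $B(C_J)=0$, and $a_j+b_jM\le\Phi(M)$ for $M\in[m_j,m_{j+1})$. For each $j<J$ we have $a_j<a_{j+1}$ and $b_j>b_{j+1}$, and there are $(R,B)\in P$ and $t\in(0,1]$ with
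$$(R,B)=(1-t)(a_j,b_j)+t\,(a_{j+1},b_{j+1}).$$

*Proof.* The line in $P$ that coincides with $\Phi$ just to the right of $m_j$ is a candidate in step 1. The set of candidates is closed, so the least slope exists and is at most the slope of this line.

Suppose $b_j>0$. As $\Phi$ is bounded, it has a breakpoint after $m_j$, and $m_{j+1}$ is finite and at least the first such breakpoint. This proves $J<|P|$. The inequality on $[m_j,m_{j+1})$ follows from concavity, or from monotonicity when $j=J$. Since $a_0=0$ and $b_J=0$, we get $R(C_0)=0$ and $B(C_J)=0$.

For $j<J$, let $(R,B)\in P$ coincide with $\Phi$ just to the right of $m_{j+1}$. Then $b_{j+1}\le B$ by the first paragraph, and $B<b_j$ by the maximality of $m_{j+1}$. The three lines pass through the point $(m_{j+1},\Phi(m_{j+1}))$, and $m_{j+1}>0$. The remaining claims follow. $\square$

Apply Lemma 7 to the cores $C_0,\dots,C_J$. Suppose the $U_j$ can be chosen so that
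$$S_j\le\rho\,a_j\quad(j\le J),\qquad L_j\le\rho\,(b_j-b_{j+1})\quad(j<J).\tag{2}$$
Then for every $j$ and every $M\in[m_j,m_{j+1})$,
$$A_M(T)\le\rho(a_j+b_jM)\le\rho\,\Phi(M).\tag{3}$$

We will verify (2) one step at a time. For a fixed $j<J$, write $(a,b)=(a_j,b_j)$ and $(a',b')=(a_{j+1},b_{j+1})$. Take $R,B,t$ from Lemma 8, and put
$$X=\frac a{a'-a},\qquad Y=\frac{b'}{b-b'} .$$
Direct substitution gives
$$b-b'=\frac b{1+Y},\qquad \frac Bb=1-\frac t{1+Y},\qquad \frac R{a'}=\frac{t+X}{1+X}.\tag{4}$$
It also gives, for $p,q>1$,
$$R\ge pa\ \Longrightarrow\ X\le\frac t{p-1},\qquad\quad B\ge qb'\ \Longrightarrow\ Y\le\frac{1-t}{q-1}.\tag{5}$$

### The factor 8

**Proposition 9.** Let $\mathcal C$ be a family of cores that contains $\{r\}$ and a core of rent 0. There is a routing tree $T$ such that, for all $M\ge0$,
$$A_M(T)\le8\min_{C\in\mathcal C}\bigl(R(C)+MB(C)\bigr).$$

*Proof.* Run the construction with $(\kappa,\sigma,c)=(4,2,\frac32)$ and $P=\{(R(C),B(C)):C\in\mathcal C\}$. Every core fits its own pair, with $s=1$.

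If $a_i,b_i>0$, then no $(R,B)\in P$ satisfies both
$$\frac B{b_i}<2\quad\text{and}\quad\frac R{a_i}+\frac32\cdot\frac B{b_i}<4 .\tag{6}$$
Otherwise the corresponding core would also fit a line of slightly smaller slope through $(m_i,\Phi(m_i))$.

*Consecutive chords.* Fix $j<J$ and use the notation above. Since $R\le a'$, the failure of (6) for $i=j+1$ gives $B\ge2b'$. This inequality is trivial if $b'=0$. By (5), $Y\le1-t<1$.

Suppose $a>0$. Since $B<b$, the failure of (6) for $i=j$ gives
$$1+\frac tX+\frac32\Bigl(1-\frac t{1+Y}\Bigr)\ge4 .$$
Using $t\le1-Y$, we obtain
$$\frac1X\ge\frac3{2t}+\frac3{2(1+Y)}\ge\frac3{1-Y^2}.$$
If $a=0$, then $X=0$. In both cases,
$$X\le\frac{1-Y^2}3,\qquad\text{and in particular}\quad a'\ge4a.\tag{7}$$
Choose $U_j=(4a'-10a)/b$, which is positive.

*The bound on $S_j$.* We show by induction that $S_j\le4a_j+R_j$. This implies $S_j\le8a_j$, and it holds for $j=0$.

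Let $s\in[0,2]$ witness that $C_j$ fits $(a,b)$. Then $B_j\le sb$, and the induction hypothesis gives $S_j\le(8-\frac32s)a$. Therefore
$$2S_j+\tfrac12U_jB_j\le16a-3sa+s(2a'-5a)=16a+s(2a'-8a)\le4a',$$
where the last step uses $s\le2$ and $a'\ge4a$. By (1), $S_{j+1}\le4a'+R_{j+1}$.

*The bound on $L_j$.* Since $R_{j+1}\le4a'$,
$$\frac{L_j}b\le\frac{9s}8+\frac{(8-\frac32s)a+4a'}{4a'-10a}.$$
The right side increases with $s$, because $4a'-10a\ge6a$. Setting $s=2$ and then using (7) gives
$$\frac{L_j}b\le\frac94+\frac{4+9X}{4-6X}\le\frac34+\frac5{1+Y^2}.$$
We have $Y\le1$, and $1+Y\le\frac54(1+Y^2)$ for all real $Y$. Hence
$$\frac{L_j}{b-b'}=(1+Y)\frac{L_j}b\le\frac32+\frac{25}4<8 .$$
So (2) holds with $\rho=8$, and (3) completes the proof. $\square$

**Proof of Theorem 1.** Apply Proposition 9 to the family of all cores, and use Lemma 4. $\square$

**Remark.** One can instead let $\mathcal C$ consist of $\{r\}$, a spanning tree, and the cores of $\lambda$-approximate rent-or-buy trees for $M=(1+\varepsilon)^i$, $0\le i\le\lceil\log_{1+\varepsilon}W\rceil$. Then $\Phi\le(1+\varepsilon)\lambda F$ on $[1,W]$. Thus the trees from which [7] obtains the ratio $(1+\varepsilon)(8+4\sqrt5)\lambda$ already yield $(1+\varepsilon)\,8\lambda$.

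## 5. A bifactor algorithm for cores

For $\alpha>1$ and $k\ge1$, define
$$g_k(\alpha)=k-1+\left(\sqrt{\ln4}+\sqrt{\frac{e^{-k}}{\alpha-1}}\right)^{2},\qquad g(\alpha)=\min_{k\ge1}g_k(\alpha).$$
The choices $k=1$ and $k=\ln(3/(\alpha-1))$ give, respectively,
$$g(\alpha)\le\Bigl(\sqrt{\ln4}+\frac1{\sqrt{e(\alpha-1)}}\Bigr)^2\qquad(\alpha>1),\tag{8}$$
$$g(\alpha)\le3.178-\ln(\alpha-1)\qquad(1<\alpha\le2).\tag{9}$$

**Theorem 10.** Fix $\alpha>1$ and $\beta>g(\alpha)$. In deterministic polynomial time we can compute a list of cores such that, for every core $C^*$, some listed core $C$ satisfies
$$R(C)\le\alpha R(C^*)\quad\text{and}\quad B(C)\le\beta B(C^*).$$

By (8), $g(2.7)<2.699$, so we may take $\alpha=\beta=2.7$. Choosing the best listed core for a given $M$ proves the following.

**Corollary 11.** Single-sink rent-or-buy has a deterministic polynomial-time 2.7-approximation.

To prove Theorem 10, we build a Steiner tree on a sample of the demands, as in [11]. We then apply greedy augmentation, an idea from facility location [10], adding groups of constantly many vertices at a time. The few expensive groups are guessed in advance.

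### Sampling

The second inequality below is a form of the core detouring bound of Eisenbrand et al. [4]; compare [16, Lemma 5]. The reduction to polynomial support follows Koller and Megiddo [12].

**Lemma 12.** Given a rational $u>0$, we can compute in polynomial time a distribution on polynomially many vertex sets $Z\ni r$ with the following property. For every core $C^*$, writing $h=d(\cdot,C^*)$, the quantities
$$\Xi(Z)=\sum_{v\in Z}h(v),\qquad \Gamma(Z)=\sum_vw(v)\max\{0,\,d(v,Z)-h(v)\}$$
satisfy
$$\mathbb E\,\Xi\le R(C^*)/u,\qquad \mathbb E\,\Gamma\le R(C^*)+uB(C^*).$$

*Proof.* First let $Z$ contain $r$, and each other vertex $v$ independently with probability $\min\{1,w(v)/u\}$. The bound on $\mathbb E\,\Xi$ is immediate.

Let $\pi(v)$ be a vertex of $C^*$ nearest to $v$. Take a tour from $r$ that traverses each edge of $C^*$ twice. Order the demand vertices $v$ by the first visit of the tour to $\pi(v)$, and give them consecutive intervals of lengths $w(v)$ filling $[0,W)$.

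For $x\in[0,W)$, let $v(x)$ be the owner of the interval containing $x$, and let $\eta(x)$ be the length of the tour up to its first visit to $\pi(v(x))$. Outside $[0,W)$ put $v(x)=r$, with $\eta(x)=0$ for $x<0$ and $\eta(x)=2B(C^*)$ for $x\ge W$. Then $\eta$ is nondecreasing, and for all $x,x'$,
$$d(v(x),v(x'))\le h(v(x))+|\eta(x)-\eta(x')|+h(v(x')).$$

Take a Poisson process of rate $1/u$ on $\mathbb R$. It hits the intervals independently, with probabilities $1-e^{-w(v)/u}\le\min\{1,w(v)/u\}$. We may therefore couple it with $Z$ so that $v(x)\in Z$ for every Poisson point $x$.

The displacement from $x$ to the nearest Poisson point has the same law for every $x$. Let $\xi$ have this law, so that $\mathbb E|\xi|=u/2$. Then
$$\mathbb E\,\Gamma\le\mathbb E\int_{\mathbb R}\Bigl(h(v(x+\xi))+|\eta(x+\xi)-\eta(x)|\Bigr)dx=R(C^*)+2B(C^*)\,\mathbb E|\xi|,$$
which is the required bound.

It remains to reduce the support. For every $C^*$, both expectations are determined by the probabilities that $Z$ misses each ball of the metric $d$. There are at most $|V|^2$ balls, including the singletons.

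Process the vertices one at a time. Maintain a convex combination of decisions for the processed vertices such that sampling the remaining vertices independently gives the original probability for every ball. To process a vertex, first split each term according to whether that vertex is included. The conditions on the new coefficients form a feasible system of at most $|V|^2+1$ linear equations in nonnegative variables, with computable entries of polynomial size. Replace the coefficients by a basic feasible solution, which has at most $|V|^2+1$ nonzero terms. After the last vertex we have the required distribution. $\square$

### Proof of Theorem 10

Fix $\alpha>1$, $k\ge1$ and a small rational $\varepsilon>0$. Constants in $O(\cdot)$ depend only on $\alpha$ and $k$. We prove the following claim.

> Given $R,B>0$, we can compute in polynomial time a list of cores with this property: if some core $C^*$ has $R(C^*)\le R$ and $B(C^*)\le B$, then some listed core has rent at most $(\alpha+\varepsilon)R$ and length at most $(g_k(\alpha)+O(\varepsilon))B$.

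The claim implies the theorem. Choose $k$ with $g_k(\alpha)<\beta$, and let $R$ and $B$ range over the powers of $1+\varepsilon$ between 1 and $(1+\varepsilon)W\ell(G)$. By continuity of $g_k$, the losses are absorbed by using a slightly smaller $\alpha$ and a small enough $\varepsilon$. To cover $B(C^*)=0$, add the core $\{r\}$. To cover $R(C^*)=0$, add a $(\ln4+\varepsilon)$-approximate Steiner tree on $r$ and all demand vertices.

To prove the claim, fix such a core $C^*$. Steps 1 and 2 identify objects that depend on $C^*$. The algorithm, in Step 3, enumerates what it needs.

**Step 1: a good sample.** Put $\omega=e^{-k}/(\alpha-1)$, and let $\tau$ be a rational number within $\varepsilon$ of $\sqrt{(\ln4)/\omega}$. Apply Lemma 12 with $u=\tau R/B$. Some set $Z$ in the support satisfies
$$(\ln4)\,\Xi+\omega\frac BR\,\Gamma\le\Bigl(\frac{\ln4}\tau+\omega+\omega\tau\Bigr)B=\bigl(\omega+2\sqrt{\omega\ln4}+O(\varepsilon)\bigr)B .\tag{10}$$
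Fix this $Z$. Both terms on the left are nonnegative, so $\Xi=O(B)$ and $\Gamma=O(R)$. Hence $R(Z)\le R+\Gamma=O(R)$.

**Step 2: cutting $C^*$ into pieces.** Move each demand to a nearest vertex of $C^*$, and let $\nu$ be the resulting weights. Round $\nu$ as in Section 3, with $U=\varepsilon R/B$ and any shift. Place $N(v)$ *tokens* at each vertex $v$.

For any vertex set $Z'\ni r$, the triangle inequality and Lemma 5, with $\psi=d(\cdot,Z')$, give
$$\Bigl|R(Z')-U\sum_vN(v)\,d(v,Z')\Bigr|\le R+UB=(1+\varepsilon)R .$$
This has two consequences.

- (i) Any vertex set containing $r$ and all token locations has rent at most $(1+\varepsilon)R$.
- (ii) The distances from the tokens to $Z$ sum to $O(R/U)=O(B/\varepsilon)$.

Let $p=\lceil\varepsilon^{-2}\rceil$. Regard each token as a new leaf, attached by an edge of length zero. While at least $p$ tokens remain, take a lowest vertex $v$ with at least $p$ tokens below it. Each branch below $v$ has fewer than $p$ tokens, so we can remove a set of these branches holding between $p$ and $2p$ tokens. Together with $v$ they form a *piece*. What remains at the end is one more piece, which contains $r$.

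The pieces are edge-disjoint subtrees, each with at most $2p$ tokens. The last piece is at distance 0 from $Z$, and every other piece has at least $p$ tokens. By (ii), the distances from the pieces to $Z$ sum to at most $K\varepsilon B$, for a constant $K=K(\alpha,k)$.

Call a piece *long* if its length exceeds $\varepsilon B$, and *short* otherwise. There are at most $1/\varepsilon$ long pieces. The locations of their tokens form a set $Q\subseteq V(C^*)$ with $|Q|\le2p/\varepsilon$.

**Step 3: the algorithm.** For every $Z$ in the support and every $Q\subseteq V$ with $|Q|\le2p/\varepsilon$, do the following.

1. Compute a $(\ln4+\varepsilon)$-approximate Steiner tree $C^0$ on $Z\cup Q$.
2. For each set $I$ of at most $2p$ vertices, compute a shortest edge set connecting every vertex of $I$ to $C^0$. Let $c(I)$ be its length. After contracting $C^0$, this is a Steiner tree problem with constantly many terminals. Call $I$ *allowed* if $0<c(I)\le(K+1)\varepsilon B$.
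3. Start from the vertex set $V(C^0)$. While its rent exceeds $(\alpha+\varepsilon)R$, add the allowed set $I$ that maximizes the decrease in rent divided by $c(I)$. If no allowed set decreases the rent, abandon this choice of $Z$ and $Q$.
4. List a spanning tree of the union of $C^0$ and the edge sets of the added sets $I$.

Every iteration of the loop adds a new vertex, so the running time is polynomial. Every listed core has rent at most $(\alpha+\varepsilon)R$.

**Step 4: the length.** Consider the run with the sets $Z$ and $Q$ from Steps 1 and 2. Since $Q\subseteq V(C^*)$, joining each vertex of $Z$ to $C^*$ shows that
$$B(C^0)\le(\ln4+\varepsilon)(B+\Xi).\tag{11}$$

Let $I$ be the set of token locations of a short piece. Then $c(I)$ is at most the length of the piece plus its distance to $Z$. So $I$ is allowed or is already contained in $V(C^0)$. The costs of all these sets sum to at most $\widehat B=(1+K\varepsilon)B$.

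Let $\Delta$ be the current rent minus $(1+\varepsilon)R$. Initially $\Delta\le\Gamma$, and at the start of every iteration $\Delta>(\alpha-1)R$. By (i), adding the sets of all short pieces would decrease the rent by at least $\Delta$. The decrease from adding a union of sets is at most the sum of their individual decreases. Hence some allowed set decreases the rent by at least $\Delta/\widehat B$ per unit cost.

The run is therefore not abandoned. Adding the chosen set $I$ replaces $\Delta$ by at most
$$\Delta\,\bigl(1-c(I)/\widehat B\bigr)\le\Delta\,e^{-c(I)/\widehat B}.$$
If the loop runs at all, the sets added before the last one thus cost at most $\widehat B\ln\frac\Gamma{(\alpha-1)R}$ in total. The last one costs $O(\varepsilon B)$. Since $\ln z\le k-1+e^{-k}z$ for $z>0$, the total cost added is at most
$$\widehat B\,(k-1+\omega\Gamma/R)+O(\varepsilon B).$$
This bound is nonnegative because $k\ge1$, so it also holds when the loop does not run. Adding (11) and applying (10), the listed core has length at most
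$$\bigl(\ln4+k-1+\omega+2\sqrt{\omega\ln4}+O(\varepsilon)\bigr)B=\bigl(g_k(\alpha)+O(\varepsilon)\bigr)B.\qquad\square$$

## 6. Proof of Theorem 2

### The input to the chord construction

We use the following seven pairs $(p_i,q_i)$. In the last row, the first four entries follow from (9) and the other three from (8).

| $i$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $p_i$ | 4.85 | 4.4 | 3.8 | 3.4 | 1 | 0.66 | 0.5 |
| $q_i$ | 0.6 | 0.77 | 0.9 | 1 | 1.82 | 2 | 2.1 |
| upper bound on $g(5/p_i)$ | 6.655 | 5.171 | 4.331 | 3.932 | 2.193 | 1.9993 | 1.904 |

In every column $g(5/p_i)<4/q_i$. Run the algorithm of Theorem 10 with $(\alpha,\beta)=(5/p_i,4/q_i)$ for each $i$, and let $\mathcal C$ be the union of the seven lists.

We cannot compute $F$, so we build a lower bound on it from $\mathcal C$. Let $P$ consist of the polynomially many pairs
$$\Bigl(\max_i\frac{p_iR(K_i)}5,\ \max_i\frac{q_iB(K_i)}4\Bigr),\qquad (K_1,\dots,K_7)\in\mathcal C^7 .$$
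By Theorem 10, for every core $C^*$ some pair in $P$ is coordinatewise at most $(R(C^*),B(C^*))$. Hence $\Phi\le F$. For the same reason, $P$ contains a pair with first coordinate 0 and a pair with second coordinate 0.

By the definition of $P$, for every $(R,B)\in P$ and every $i$, some $C\in\mathcal C$ satisfies
$$R(C)\le5R/p_i,\qquad B(C)\le4B/q_i.\tag{12}$$

Take $(\kappa,\sigma,c)=(5,4,0)$. A core $C$ then fits $(a,b)$ exactly when $R(C)\le5a$ and $B(C)\le4b$. By (12) with $i=5$, every pair in $P$ is fitted, so we can run the chord construction.

For all $i,j$ and all $(R,B)\in P$,
$$R\le p_ia_j\quad\Longrightarrow\quad B\ge q_ib_j .\tag{13}$$
Otherwise (12) would give a core with $R(C)\le5a_j$ and $B(C)<4b_j$. Lowering the slope of a line through $(m_j,\Phi(m_j))$ does not lower its intercept. That core would therefore fit a line of smaller slope, contradicting the choice of $b_j$.

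### Consecutive chords

Fix $j<J$ and use the notation of (4) and (5). We claim that
$$X\le\frac1{3.85}\qquad\text{and}\qquad Y\le\Psi(X):=\frac{85-323X}{83-85X}.\tag{14}$$

Since $R\le a'$, statement (13) with $i=5$ gives $B\ge1.82\,b'$. By (5) and (4),
$$Y\le\frac{1-t}{0.82},\qquad \frac Bb\le1-\frac{0.82\,t}{1.82-t}.\tag{15}$$
The last bound decreases with $t$. We split the range of $t$ into four intervals. In each row of the next table, the entries are derived from left to right.

- The bound on $B/b$ comes from (15), and it equals some $q_i$.
- The contrapositive of (13) for chord $j$ gives $R>p_ia$. Then (5) bounds $X$.
- The expression $R/a'=(t+X)/(1+X)$ is nondecreasing in both $t$ and $X$. This bounds $R/a'$ by some $p_{i'}$.
- Statement (13) for chord $j+1$ gives $B\ge q_{i'}b'$. Then (5) bounds $Y$.

| range of $t$ | $B/b<$ | $X\le\bar X(t)$ | $R/a'\le$ | $Y\le\bar Y(t)$ |
|---|---|---|---|---|
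| $[0.6,1]$ | 0.6 | $t/3.85$ | 1 | $(1-t)/0.82$ |
| $[0.4,0.6]$ | 0.77 | $t/3.4$ | 0.66 | $1-t$ |
| $[0.2,0.4]$ | 0.9 | $t/2.8$ | 0.5 | $(1-t)/1.1$ |
| $(0,0.2]$ | 1 | $t/2.4$ | 0.5 | $(1-t)/1.1$ |

In every row $\bar X\le1/3.85$. On $[0,1/3.85]$, the function $\Psi(X)=3.8-230.4/(83-85X)$ is decreasing and concave. Within each row, $\bar X$ and $\bar Y$ are affine in $t$. It therefore suffices to check $\bar Y(t)\le\Psi(\bar X(t))$ at the endpoints of each range. In the next table, $\bar Y$ is rounded up and $\Psi(\bar X)$ is rounded down.

| range of $t$ | left endpoint | right endpoint |
|---|---|---|
| $[0.6,1]$ | $0.488\le0.496$ | $0\le0.018$ |
| $[0.4,0.6]$ | $0.6\le0.643$ | $0.4\le0.411$ |
| $[0.2,0.4]$ | $0.728\le0.805$ | $0.546\le0.548$ |
| $[0,0.2]$ | $0.910\le1.024$ | $0.728\le0.765$ |

This proves (14).

### The ratio

Choose $U_j=(7a'-24a)/(2b)$. This is positive, because $7a'-24a=(a'-a)(7-17X)$ and $X\le1/3.85$.

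We have $S_0=0$. If $S_j\le12a$, then (1) gives
$$S_{j+1}\le24a+5a'+2U_jb=12a'.$$
So $S_j\le12a_j$ for all $j$. By (1), (14) and (4),
$$L_j\le b\Bigl(\frac92+\frac{2(12a+5a')}{7a'-24a}\Bigr)=b\,\frac{83-85X}{2(7-17X)}=\frac{12b}{1+\Psi(X)}\le\frac{12b}{1+Y}=12(b-b').$$
Thus (2) holds with $\rho=12$. By (3), $A_M(T)\le12\,\Phi(M)\le12F(M)$ for all $M$. By Lemma 4, $T$ is a simultaneous 12-approximation.

### Running time

The chord construction takes at most $|P|$ steps. Each least slope $b_j$ equals $B(C)/4$ for some $C\in\mathcal C$, so it is found by scanning $\mathcal C$. Given $b_j$ and the lines of $P$ that are active at $m_j$ and $m_{j+1}$, the number $m_{j+1}$ is an affine function of $m_j$ with rational coefficients of polynomial size. All numbers therefore have polynomial bit length. Lemma 7 then builds $T$ in polynomial time. $\square$

## 7. Proof of Theorem 3

The constant $\gamma$ also occurs in the minimum latency analysis of Goemans and Kleinberg [8]. We use it through the inequality
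$$1+z\ge\gamma\ln z\qquad(z>0).\tag{16}$$
This holds because the difference of the two sides is minimized at $z=\gamma$, where it vanishes. The instance has incompatible clusterings at different scales, in the spirit of the lower bounds for hierarchical clustering in [1].

**The instance.** Fix integers $L\ge3$ and $K\ge2$. Set $\Pi_1=1$ and define
$$N_i=K^2\Pi_i,\quad\Pi_{i+1}=\Pi_iN_i\quad(1\le i<L),\qquad M_i=K\Pi_i\quad(1\le i\le L).$$
The *clients* are the $n=\Pi_L$ points of $[N_1]\times\dots\times[N_{L-1}]$, each with demand 1.

For each $i<L$ and each axis-parallel line in direction $i$, add a *hub of level $i$*. Join it to the $N_i$ clients on that line by edges of length $i$. The root is the only hub of level $L$, and it is joined to every client by an edge of length $L$. There are no other edges or demands.

**The optima.** For $i<L$, connect each of the $n/N_i$ hubs of level $i$ to the root by a path of length $i+L$. This gives a core of rent at most $ni$ and length at most $2Ln/N_i$. For $i=L$, use the core $\{r\}$. In both cases,
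$$F(M_i)\le n\,(i+2L/K).$$

Define weights $c_i=\frac1{i-1}-\frac1i$ for $2\le i<L$, and $c_L=\frac1{L-1}$. They satisfy
$$c_i\ge L^{-2},\qquad \sum_{i>y}c_i=\frac1y\quad(y=1,\dots,L-1).$$
In particular they sum to 1, and $\sum_i i\,c_i=1+\sum_{y=1}^{L-1}1/y\le2+\ln L$. Therefore
$$\sum_{i=2}^Lc_iF(M_i)\le n\,(2+\ln L+2L/K).\tag{17}$$

**The path of one client.** Fix a routing tree $T$ and a client $v$. Let $P_i(v)$ be the initial part of the path from $v$ to $r$ in $T$, up to the first hub of level at least $i$.

Call a hub on the path a *record* if its level exceeds that of all earlier hubs. Let $y_1<\dots<y_q=L$ be the levels of the records. The first edge of the path has length $y_1$ and belongs to every $P_i(v)$. The segment between the $k$th and $(k+1)$st records has length at least $y_k+y_{k+1}$, and it belongs to $P_i(v)$ for all $i>y_k$. By (16),
$$\sum_{i=2}^Lc_i\,\ell(P_i(v))\ge y_1+\sum_{k=1}^{q-1}\Bigl(1+\frac{y_{k+1}}{y_k}\Bigr)\ge\gamma\ln L-1=:\Lambda .\tag{18}$$

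**Few clients benefit from large loads.** Let $\Theta=\sum_{i=2}^Lc_iA_{M_i}(T)$. Call a client $v$ *bad* if, for some $i\ge2$, the path $P_i(v)$ contains an edge of load greater than $M_i$.

Every edge has exactly one client endpoint. Passing through a hub of level less than $i$ does not change the coordinates $i,\dots,L-1$. So the client endpoint of each edge of $P_i(v)$ agrees with $v$ in these coordinates. A given edge therefore lies on $P_i(v)$ for at most $\Pi_i$ clients $v$.

All lengths are at least 1, so at most $A_{M_i}(T)/M_i$ edges have load greater than $M_i$. The number of bad clients is thus at most
$$\sum_{i=2}^L\Pi_i\frac{A_{M_i}(T)}{M_i}=\frac1K\sum_{i=2}^LA_{M_i}(T)\le\frac{L^2\Theta}K .$$

In $A_{M_i}(T)$, an edge of load at most $M_i$ is charged once for each client that uses it. Hence $A_{M_i}(T)$ is at least the sum of $\ell(P_i(v))$ over the clients that are not bad. By (18), $\Theta\ge(n-L^2\Theta/K)\Lambda$, that is,
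$$\Theta\ge\frac{n\Lambda}{1+L^2\Lambda/K}.$$

**Conclusion.** This bound holds for every routing tree, so it holds in expectation for every distribution over routing trees. Comparing with (17), some $i$ satisfies
$$\frac{\mathbb E\,A_{M_i}(T)}{F(M_i)}\ge\frac{\gamma\ln L-1}{(1+L^2\Lambda/K)\,(2+\ln L+2L/K)} .$$
The right side tends to $\gamma$ when first $K\to\infty$ and then $L\to\infty$. Since $F(M_i)=\mathrm{OPT}_f$ for $f(x)=\min\{x,M_i\}$, the theorem follows. $\square$

By Theorems 1 and 3, the best possible simultaneous ratio lies between 3.591 and 8. Its exact value remains open.
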